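\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Sch}[1]{\left\|#1\right\|_{S_p}^p}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof.]{\par\noindent\textbf{#1}}{\nobreak\leavevmode\hfill$\Box$\par\bigskip}

\begin{document}

\title{\bf A Separation of Partitions and Covers for Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cover writes the ones of a Boolean matrix as a union of rectangles, and a partition does so with rectangles that do not overlap. If rectangles are charged for their side lengths, these are the depth-2 OR and SUM circuits for the matrix. The $2^n\times 2^n$ Disjointness matrix has optimal covers of size $(\sqrt5+o(1))^n$ and of degree $(2/\sqrt3+o(1))^n$, and no larger lower bounds were known for partitions. We prove that every partition has size at least $2.24^n$ and degree at least $1.158^n$. So partitions are more expensive than covers by a power of the order of the matrix. Both bounds hold for all factorizations with nonnegative real entries.

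For sets of size $k$ in a large universe the gap is much wider. Covers have degree about $2^k$, and so do circuits with subtraction, but partitions need degree $(3-o(1))^k$.

The proof measures the matrix in a Schatten quasi-norm with exponent below~1, and bounds the contribution of each rectangle by a hypercontractive inequality.
\end{abstract}

\section{Introduction}

\subsection{Covers and partitions}

Is it harder to count solutions than to detect one? When the solutions are the ones of a Boolean matrix $M$, and work is shared by grouping them into rectangles, this becomes a combinatorial question. For detection the rectangles may overlap, so a {\em cover} of the ones is enough. For counting each one has to be seen exactly once, which calls for a {\em partition}.

A rectangle $A\times B$ can be viewed as a gate with $|A|+|B|$ wires. The {\em size} of a cover or partition is its total number of wires. Its {\em degree} is the largest number of rectangles that use the same row or the same column. Covers are then the depth-2 OR circuits for $M$ and partitions the depth-2 SUM circuits; see the survey of Jukna and Sergeev \cite{js}. For suitably designed matrices the two models are far apart \cite{pinto,find}. For others they agree: Ye \cite{ye} shows that for partial match queries with a prescribed number of specified positions both models have the same tradeoff between row and column degrees.

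We study the Disjointness matrix $D_n$. Its rows and columns are the subsets of $\{1,\ldots,n\}$, and $D_n(x,y)=1$ iff $x\cap y=\emptyset$. Jukna and Sergeev \cite{js} proved a size lower bound of about $\sqrt5^{\,n}$ for covers, and gave partitions of size about $(1+\sqrt2)^n$. Chistikov et al.~\cite{cils} found smaller covers, and Alman and Li \cite{al} determined the optimal ones. The best size is $(\sqrt5+o(1))^n$ and the best degree is $(2/\sqrt3+o(1))^n$, where $\sqrt5=2.2360\ldots$ and $2/\sqrt3=1.1547\ldots$.

Circuits that compute $D_n$ exactly have been improved repeatedly \cite{agp,sergeev,al}. The current record is due to Ye \cite{ye}, who constructs partitions of size $O(2.296^n)$ and partitions of degree $O(1.2^n)$. The lower bounds, however, have remained at the values for covers; see \cite[Corollary 10.10]{ye}. This leaves open whether further constructions can bring partitions down to the cost of covers. In Section~\ref{sec:main} we show that they cannot:
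\begin{quote}
{\bf Separation for Disjointness:}\\
Every partition of $D_n$, and more generally every factorization of $D_n$ into nonnegative real matrices, has size at least $2.24^n$ and degree at least $1.158^n$.
\end{quote}
In terms of $N=2^n$, optimal covers have size at most $N^{1.161}$ for large $n$, while partitions need size $N^{1.163}$. The gap we prove here is small, and we do not determine the exact exponents for partitions. For sparse sets the same method yields a large gap, described below.

The argument has three steps. The terms of a partition add up to the matrix, so its singular values restrict them. We use the sum of the $p$th powers of the singular values, for some $p<1$. This quantity is still subadditive, and unlike the trace norm it notices when there are too few terms to produce the rank of the matrix.

Before taking singular values we multiply on both sides by a smoothing matrix. This makes small rectangles contribute less than their cost. We prove this through a norm inequality for a single coordinate, which we then extend to all coordinates.

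Finally, a rectangle of disjoint pairs splits the universe into a part used by its rows and a part used by its columns. So in each coordinate only one of its two sides pays the constant in the norm inequality. This is where we use that there is no cancellation on the zeros of the matrix.

\subsection{Applications}

\subsubsection{Counting Orthogonal Vectors}

Following Williams \cite{williams}, Alman and Li \cite{al} and Ye \cite{ye} turn depth-2 circuits for $D_n$ into algorithms for Orthogonal Vectors in dimension $n$. The work per vector is given by the degree. Covers detect an orthogonal pair and partitions count all of them. We show that in this scheme counting without subtraction is exponentially slower in $n$ than detection, already on random inputs.

\subsubsection{Sparse Sets}

Let $D_{n,k}$ be the restriction of $D_n$ to sets of size $k$, which is the adjacency matrix of the Kneser graph. It has covers of degree $O(2^kk\log n)$. Inclusion-exclusion computes it exactly with degree $2^k$, using the coefficients $\pm1$. We prove that nonnegative factorizations need degree $(3-o(1))^k$, where the $o(1)$ term vanishes as $n/k$ grows. Thus either overlaps or subtraction bring the base down to~2, and with neither of them the base is essentially at least~3. This separation does not rely on the cited results about covers.

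\subsection{The Schatten Bound}

Our lower bounds are instances of Theorem~\ref{th:schatten}, which applies to Kronecker powers of any square matrix. It turns a finite object, which we call a test, into a lower bound for all powers. The simplest test gives the trace norm bound.

The ingredients are classical. Singular values have long been used against linear circuits with bounded coefficients, e.g.~by Chazelle \cite{chazelle} and Pudl\'ak \cite{pudlak}. Subadditivity for $p<1$ is due to Rotfel'd \cite{rotfeld} and McCarthy \cite{mccarthy}. Proving a two-point inequality and then tensorizing it is the method of Bonami \cite{bonami} and Beckner \cite{beckner}; we need such an inequality outside the contractive range, a regime also studied in \cite{ps}. The principle that small sets lose most of their weight under smoothing is familiar from \cite{kkl}. What we add is the combination of these tools with the way a rectangle splits the coordinates.

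\section{Preliminaries}

\subsection{Rectangles and Factorizations}

We identify subsets of $\{1,\ldots,n\}$ with strings in $\{0,1\}^n$, so that
\[
D_n=D_1^{\otimes n},\qquad D_1=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
For a vector $a$ we write $\norm{a}_r=(\sum_x|a(x)|^r)^{1/r}$.

A {\em factorization} of a real matrix $M$ is a finite sum $M=\sum_u a_ub_u^T$ with nonzero real vectors $a_u,b_u$. Throughout, $A_u=\supp\,a_u$ and $B_u=\supp\,b_u$. The {\em size} is $\sum_u(|A_u|+|B_u|)$. The degree of a row is the number of sets $A_u$ containing it, the degree of a column is the number of sets $B_u$ containing it, and the {\em degree} of the factorization is the largest of all these numbers.

A factorization is {\em legal} if $M$ has no zero in any of the rectangles $A_u\times B_u$. It is {\em nonnegative} if all $a_u,b_u$ have nonnegative entries, and it is a {\em partition} if $M$ and all $a_u,b_u$ are Boolean. A nonnegative factorization is legal. If moreover $M$ is Boolean, then no term has an entry above~1, so
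\begin{equation}\label{eq:height}
\norm{a_u}_\infty\norm{b_u}_\infty\le1\quad\mbox{for all }u.
\end{equation}

A {\em cover} of a Boolean matrix is a family of rectangles $A_u\times B_u$ whose union is its set of ones. Size and degree are defined as above. The following result is needed only for comparison with our lower bounds.

\begin{fact}[{\cite[Appendix C]{al}, see also \cite{ye}}]\label{fact:cover}
The smallest size of a cover of $D_n$ is $(\sqrt5+o(1))^n$. The smallest degree of a cover of $D_n$ is $(2/\sqrt3+o(1))^n$.
\end{fact}

\subsection{Singular Values}

For a matrix $X$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$ and $0<p\le1$, let $\Sch{X}=\sum_j\sigma_j^p$. For $p=1$ this is the trace norm. The singular values of a Kronecker product are the products of the singular values of its factors, hence $\Sch{X\otimes Y}=\Sch X\Sch Y$.

\begin{fact}[\cite{rotfeld,mccarthy}]\label{fact:rot}
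If $X=\sum_u g_uh_u^T$ and $0<p\le1$, then $\Sch X\le\sum_u(\norm{g_u}_2\norm{h_u}_2)^p$.
\end{fact}

We include the short proof, because it shows how rank enters our argument.

\begin{proof}
Let $t_u=\norm{g_u}_2\norm{h_u}_2$. For $p=1$ the claim is the triangle inequality, so assume $p<1$. Fix $s>0$ and let $\ell$ be the number of terms with $t_u>s$. Their sum $X'$ has rank at most $\ell$, and so $\sigma_{j+\ell}(X)\le\sigma_j(X-X')$ for all $j$. The trace norm of $X-X'$ is at most $\sum_{u:t_u\le s}t_u$. Therefore
\[
\sum_j\min(\sigma_j(X),s)\le \ell s+\sum_{u:t_u\le s}t_u=\sum_u\min(t_u,s).
\]
Now integrate, using $t^p=p(1-p)\int_0^\infty\min(t,s)\,s^{p-2}\,ds$.
\end{proof}

\section{The Separation Theorem}\label{sec:main}

\subsection{Reducing the Problem}

Both bounds follow from inequalities about the geometric means of the sides of the rectangles. Let $\mu$ be the distribution on $\{0,1\}^n$ whose bits are independent and equal to~1 with probability
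\[
\frac{(2/3)^{9/5}}{1+(2/3)^{9/5}}\approx0.325.
\]

\begin{lemma}[Main]\label{lem:main}
Every nonnegative factorization of $D_n$ satisfies
\[
\sum_u\sqrt{|A_u||B_u|}\ge2.24^n
\qquad\mbox{and}\qquad
\sum_u\sqrt{\mu(A_u)\mu(B_u)}\ge1.158^n.
\]
\end{lemma}

The proof takes up the rest of this section. We first draw the consequences.

\begin{theorem}[Size]\label{th:size}
Every nonnegative factorization of $D_n$ has size at least $2\cdot2.24^n$.
\end{theorem}

\begin{proof}
Use $|A_u|+|B_u|\ge2\sqrt{|A_u||B_u|}$ and the first inequality of Lemma~\ref{lem:main}.
\end{proof}

\begin{theorem}[Degree]\label{th:degree}
In every nonnegative factorization of $D_n$, the expected row degree and the expected column degree under $\mu$ have geometric mean at least $1.158^n$. In particular the degree is at least $1.158^n$.
\end{theorem}

\begin{proof}
The two expectations are $\sum_u\mu(A_u)$ and $\sum_u\mu(B_u)$. By Cauchy--Schwarz their geometric mean is at least $\sum_u\sqrt{\mu(A_u)\mu(B_u)}$.
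\end{proof}

Since $2.24>\sqrt5$ and $1.158>2/\sqrt3$, these theorems and Fact~\ref{fact:cover} give the separation.

\subsection{Our Approach}

This subsection explains why the usual methods stop at the cost of covers. It is not needed for the proofs.

One method is to put weights on the entries and bound the weight of a rectangle. Even with negative weights this only bounds {\em fractional} partitions, and those are cheap. Restrict a cover to the rows of weight $i$ and the columns of weight $j$, and average it over all permutations of the universe. All ones of this block are now covered equally often, and scaling down gives a fractional partition of the block. Adding up the blocks costs at most $n+1$ times as much as the cover.

The rank of $D_n$ is $2^n$. Rank does not apply to covers, but it only counts the terms, and $2^n$ tiny rectangles are negligible next to $\sqrt5^{\,n}$. The trace norm of $D_n$ is exactly $\sqrt5^{\,n}$, so this bound again coincides with the cost of covers.

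There is a tension between these last two facts. The most expensive block for covers has $i=j=2n/5$, and it is covered by about $2^{0.8n}$ large rectangles. The trace norm of $D_n$, on the other hand, is spread over about $2^{0.85n}$ singular values. So few rectangles cannot account for so many singular values, and an exact decomposition has to use smaller ones as well. What remains is to show that smaller rectangles are less efficient. Taking $p<1$ expresses the shortage of rank, and smoothing expresses the loss of efficiency.

\subsection{Tests}

Let $M$ be a real matrix whose rows and columns are both indexed by a finite set $I$. Fix $0<p\le1$ and put $r=2p$.

\begin{definition}
A {\em test} for $M$ is a finite family $(G_z)_{z\in Z}$ of real matrices with columns indexed by $I$, such that every $G_z^TG_z$ has nonnegative entries. Its {\em value} is
\[
V=\sum_{z\in Z}\Sch{G_zMG_z^T}.
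\]
It has {\em cost at most} $\lambda$ if the following holds for all nonempty $S,T\subseteq I$ such that $M$ has no zero in $S\times T$. There are positive numbers $c_z$ ($z\in Z$) and $\alpha,\beta$ with $\alpha\beta\le\lambda^2$ and
\begin{align}
\sum_{z}c_z\norm{G_za}_2^r&\le\alpha\norm a_r^r&&\mbox{for all $a\ge0$ supported on $S$,}\label{eq:left}\\
\sum_{z}c_z^{-1}\norm{G_zb}_2^r&\le\beta\norm b_r^r&&\mbox{for all $b\ge0$ supported on $T$.}\label{eq:right}
\end{align}
\end{definition}

The numbers $c_z,\alpha,\beta$ may depend on $S$ and $T$. For $z=(z_1,\ldots,z_n)\in Z^n$ we write $G_z=G_{z_1}\otimes\cdots\otimes G_{z_n}$. The conditions above concern one coordinate. The next lemma, proved in Section~\ref{sec:tensor}, extends them to $n$ coordinates.

\begin{lemma}[Tensorization Lemma]\label{lem:tensor}
Let $(G_z)_{z\in Z}$ be a test. Suppose that for each $i=1,\ldots,n$ inequality (\ref{eq:left}) holds with a set $S_i$, positive weights $c_{i,z}$ and a constant $\alpha_i$. Then every real vector $a$ supported on $S_1\times\cdots\times S_n$ satisfies
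\[
\sum_{z\in Z^n}\Big(\prod_{i}c_{i,z_i}\Big)\norm{G_za}_2^r\le\Big(\prod_i\alpha_i\Big)\norm a_r^r .
\]
\end{lemma}

\begin{theorem}[Schatten Bound]\label{th:schatten}
If $M$ has a test of value $V$ and cost at most $\lambda$, then every legal factorization of $M^{\otimes n}$ satisfies
\[
\sum_u\big(\norm{a_u}_r\norm{b_u}_r\big)^p\ge(V/\lambda)^n .
\]
\end{theorem}

\begin{proof}
By multiplicativity and Fact~\ref{fact:rot},
\begin{equation}\label{eq:sum}
V^n=\sum_{z\in Z^n}\Sch{G_zM^{\otimes n}G_z^T}\le\sum_u\sum_{z\in Z^n}\norm{G_za_u}_2^p\norm{G_zb_u}_2^p .
\end{equation}
Fix $u$, and let $S_i$ and $T_i$ be the projections of $A_u$ and $B_u$ to coordinate $i$. Given $s\in S_i$ and $t\in T_i$, choose $x\in A_u$ and $y\in B_u$ with $x_i=s$ and $y_i=t$. Legality gives $\prod_jM(x_j,y_j)\ne0$, so $M(s,t)\neq0$. Hence the definition of cost supplies numbers $c_{i,z},\alpha_i,\beta_i$ for the pair $S_i,T_i$.

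Put $c_z=\prod_ic_{i,z_i}$. By Cauchy--Schwarz, and Lemma~\ref{lem:tensor} applied to each side,
\begin{align*}
\sum_{z\in Z^n}\norm{G_za_u}_2^p\norm{G_zb_u}_2^p
&\le\Big(\sum_zc_z\norm{G_za_u}_2^r\Big)^{1/2}\Big(\sum_zc_z^{-1}\norm{G_zb_u}_2^r\Big)^{1/2}\\
&\le\Big(\prod_i\alpha_i\beta_i\Big)^{1/2}\norm{a_u}_r^p\norm{b_u}_r^p\\
&\le\lambda^n\big(\norm{a_u}_r\norm{b_u}_r\big)^p .
\end{align*}
Substituting this in (\ref{eq:sum}) proves the theorem.
\end{proof}

The choice $r=2p$ is what links the theorem to size. If (\ref{eq:height}) holds, then
\begin{equation}\label{eq:support}
\big(\norm{a_u}_r\norm{b_u}_r\big)^p\le\big(|A_u||B_u|\big)^{p/r}=\sqrt{|A_u||B_u|}.
\end{equation}

\subsection{The Test for Disjointness}

For Lemma~\ref{lem:main} a test with a single matrix suffices. Its cost is determined by the following two-point inequality.

\begin{lemma}\label{lem:twopoint}
Let $1/2<p<1$ and $\xi_0>0$, and define
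\[
\kappa=\frac{\sinh((1-p)\xi_0)}{\sinh(p\xi_0)},\qquad
\gamma=\frac{2\cosh\xi_0+2\kappa}{(2\cosh(p\xi_0))^{1/p}} .
\]
Then $0<\kappa<1$, and $s^2+2\kappa st+t^2\le\gamma\,(s^{2p}+t^{2p})^{1/p}$ for all $s,t\ge0$.
\end{lemma}

\begin{proof}
The bounds on $\kappa$ follow from $0<1-p<p$. By symmetry, homogeneity and continuity we may take $s=e^{\xi/2}$ and $t=e^{-\xi/2}$ with $\xi>0$. We must then show that
\[
g(\xi)=\frac{2\cosh\xi+2\kappa}{(2\cosh(p\xi))^{1/p}}
\]
is largest at $\xi_0$. We have $g'(\xi)/g(\xi)=\sinh\xi/(\cosh\xi+\kappa)-\tanh(p\xi)$. This has the same sign as
\[
\sinh\xi\cosh(p\xi)-(\cosh\xi+\kappa)\sinh(p\xi)=\sinh((1-p)\xi)-\kappa\sinh(p\xi).
\]
The quotient $\sinh((1-p)\xi)/\sinh(p\xi)$ is strictly decreasing. Indeed, its logarithmic derivative is $(\phi((1-p)\xi)-\phi(p\xi))/\xi$, where $\phi(y)=y\coth y$ is strictly increasing for $y>0$. The quotient equals $\kappa$ at $\xi_0$. So $g$ increases before $\xi_0$ and decreases after it.
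\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}.]
Take $p=9/10$, so $r=9/5$, and $\xi_0=10\ln y$ with $y=13/12$. The constants in Lemma~\ref{lem:twopoint} are
\[
\kappa=\frac{y-y^{-1}}{y^9-y^{-9}}\approx0.102161,\qquad
\gamma=\frac{y^{10}+y^{-10}+2\kappa}{(y^9+y^{-9})^{10/9}}\approx1.021481.
\]
For $\theta>0$ let
\[
M_\theta=\begin{pmatrix}1&\theta\\ \theta&0\end{pmatrix},\qquad
K=\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix}.
\]
The matrix $K$ is positive definite with nonnegative entries. Our test for $M_\theta$ consists of $G=K^{1/2}$.

We first bound the cost. If $M_\theta$ has no zero in $S\times T$, then $S=\{0\}$ or $T=\{0\}$. By symmetry assume $T=\{0\}$, and take the weight $c=1$. Lemma~\ref{lem:twopoint} gives $\norm{Ga}_2^r=(a^TKa)^p\le\gamma^p\norm a_r^r$ for all $a\ge0$. For $b$ supported on $\{0\}$ we have $\norm{Gb}_2^r=\norm b_r^r$. So $\alpha=\gamma^p$ and $\beta=1$ work, and the cost is at most
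\[
\lambda=\gamma^{9/20}\approx1.009610.
\]

Next we compute the value. The matrix $GM_\theta G$ is symmetric and similar to $M_\theta K$, which has trace $1+2\theta\kappa$ and determinant $-\theta^2(1-\kappa^2)$. Its singular values are therefore
\[
\sigma_\pm=\frac{\sqrt{1+4\theta\kappa+4\theta^2}\pm(1+2\theta\kappa)}{2},
\]
and the value is $V_\theta=\sigma_+^{9/10}+\sigma_-^{9/10}$. Rounded to six decimals we get
\[
\begin{array}{c|ccc}
\theta&\sigma_+&\sigma_-&V_\theta\\ \hline
1&1.764986&0.560663&2.261567\\
2/3&1.441350&0.305135&1.733200
\end{array}
\]

Now consider a nonnegative factorization of $D_n=M_1^{\otimes n}$. Theorem~\ref{th:schatten} and (\ref{eq:support}) give $\sum_u\sqrt{|A_u||B_u|}\ge(V_1/\lambda)^n$, and
\[
\frac{V_1}{\lambda}>\frac{2.26156}{1.00962}>2.24 .
\]

For the second inequality let $\theta=2/3$, and define $a_u'(x)=\theta^{|x|}a_u(x)$ and $b_u'(y)=\theta^{|y|}b_u(y)$. These vectors form a legal factorization of $M_\theta^{\otimes n}$. Since $\theta^{r|x|}=(1+\theta^r)^n\mu(x)$, inequality (\ref{eq:height}) yields
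\[
\big(\norm{a'_u}_r\norm{b'_u}_r\big)^p\le(1+\theta^r)^n\sqrt{\mu(A_u)\mu(B_u)} .
\]
We have $\theta^r\approx0.481987$. So by Theorem~\ref{th:schatten} the sum $\sum_u\sqrt{\mu(A_u)\mu(B_u)}$ is at least the $n$th power of
\[
\frac{V_{2/3}}{\lambda(1+\theta^r)}>\frac{1.7331}{1.00962\cdot1.48199}>1.158 .
\]
\end{proof}

\subsection{The Tensorization Lemma}\label{sec:tensor}

It remains to prove Lemma~\ref{lem:tensor}. This is where we need that the matrices $G_z^TG_z$ are entrywise nonnegative.

\begin{proof}[Proof of Lemma~\ref{lem:tensor}.]
We use induction on $n$. For $n=0$ the vector $a$ is a scalar and both sides equal $|a|^r$.

Let $n\ge1$. For $s\in I$ let $a_s$ be the slice of $a$ with first coordinate $s$. It is supported on $S_2\times\cdots\times S_n$, and it is zero unless $s\in S_1$. Fix $z'\in Z^{n-1}$ and define
\[
h(s)=\norm{G_{z'}a_s}_2 .
\]
Then $h$ is nonnegative and supported on $S_1$. For $z_1\in Z$ write $K=G_{z_1}^TG_{z_1}$. As all entries of $K$ are nonnegative, Cauchy--Schwarz gives
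\[
\norm{(G_{z_1}\otimes G_{z'})a}_2^2
=\sum_{s,t\in I}K(s,t)\,\langle G_{z'}a_s,G_{z'}a_t\rangle
\le\sum_{s,t\in I}K(s,t)\,h(s)h(t)
=\norm{G_{z_1}h}_2^2 .
\]
The vector $h$ does not depend on $z_1$. Applying the hypothesis for coordinate~1 to $h$, we obtain
\[
\sum_{z_1\in Z}c_{1,z_1}\norm{(G_{z_1}\otimes G_{z'})a}_2^r\le\alpha_1\sum_{s\in I}\norm{G_{z'}a_s}_2^r .
\]
Multiply by $\prod_{i\ge2}c_{i,z_i}$ and sum over $z'=(z_2,\ldots,z_n)$. By the induction hypothesis for each slice, the right hand side becomes at most
\[
\Big(\prod_{i=1}^n\alpha_i\Big)\sum_{s}\norm{a_s}_r^r=\Big(\prod_{i=1}^n\alpha_i\Big)\norm a_r^r .
\]
\end{proof}

\section{Applications}

\subsection{Counting Orthogonal Vectors}

Let $X$ and $Y$ be lists of $L$ vectors in $\{0,1\}^n$ each. Given a factorization of $D_n$, the number of orthogonal pairs in $X\times Y$ is
\[
\sum_u\Big(\sum_{x\in X}a_u(x)\Big)\Big(\sum_{y\in Y}b_u(y)\Big).
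\]
The algorithms of \cite{al,ye} keep two counters for each $u$, and each vector updates those counters for which its coefficient is nonzero. With a cover, and OR in place of addition, the same procedure decides whether there is an orthogonal pair. By Fact~\ref{fact:cover} this can be done with $L\cdot(2/\sqrt3+o(1))^n$ updates on all inputs.

\begin{theorem}
Fix any nonnegative factorization of $D_n$. If the vectors in $X$ and $Y$ are drawn from $\mu$, then the counting procedure makes at least $2L\cdot1.158^n$ updates in expectation.
\end{theorem}

\begin{proof}
The expectation is $L$ times the sum of the expected row degree and the expected column degree. Apply Theorem~\ref{th:degree} and the AM-GM inequality.
\end{proof}

This is a statement about the scheme just described, and not about arbitrary algorithms for Orthogonal Vectors.

\subsection{Sparse Sets}

\begin{theorem}\label{th:sparse}
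There are constants $m_0$ and $C_0$ with the following property. Let $k\ge1$ and $m=\lfloor n/k\rfloor\ge m_0$, and put $\epsilon=C_0\ln\ln m/\ln m$. Then every nonnegative factorization of $D_{n,k}$ has size at least $2(3-\epsilon)^k\binom nk$, and hence degree at least $(3-\epsilon)^k$.
\end{theorem}

\begin{theorem}\label{th:sparseupper}
For $n\ge4$ and $1\le k\le n/2$, the matrix $D_{n,k}$ has a factorization of degree $2^k$ with coefficients $0,\pm1$, and a cover of degree $O(2^kk\log n)$.
\end{theorem}

Theorem~\ref{th:sparseupper} is standard, and we prove it at the end of the section for completeness. For Theorem~\ref{th:sparse} we use a test with two matrices. One of them responds to vectors concentrated on few entries, the other to vectors that are spread out. The following lemma says that a vector has to divide its $\ell_r$ mass between the two.

\begin{lemma}\label{lem:split}
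Let $2/3\le p<1$, $r=2p$, $\rho=r-1$, $m>4$ and $\tau=(4/m)^{1/8}$. Suppose that $a\ge0$ has at most $s$ nonzero entries, and that $0<\eta\le\min\{s^{-\rho},(4/m)^{\rho/2}\}$. Then
\[
\norm a_2^r+\eta\norm a_1^r\le(1+2\tau^{1-p})^2\norm a_r^r .
\]
\end{lemma}

\begin{proof}
Assume $\norm a_r=1$. Write $a=a'+a''$, where $a'$ keeps the entries larger than $\tau$ and $a''$ keeps the others. Since $1<r<2$,
\[
\norm{a'}_2\le\norm{a'}_r,\qquad
\norm{a''}_2\le\tau^{1-p},\qquad
\norm{a'}_1\le\tau^{-\rho},\qquad
\norm{a''}_1\le s^{\rho/r}\norm{a''}_r .
\]
The assumptions on $\eta$ give $\eta^{1/r}s^{\rho/r}\le1$ and $\eta^{1/r}\le\tau^{4\rho/r}\le\tau^{2\rho}$. Also $\tau^\rho\le\tau^{1-p}$, because $p\ge2/3$. Hence
\[
\norm a_2\le\norm{a'}_r+\tau^{1-p}
\qquad\mbox{and}\qquad
\eta^{1/r}\norm a_1\le\norm{a''}_r+\tau^{1-p}.
\]
We have $\norm{a'}_r^r+\norm{a''}_r^r=1$. So the triangle inequality for the $\ell_r$ norm on $\mathbb R^2$ shows
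\[
\big(\norm a_2^r+\eta\norm a_1^r\big)^{1/r}\le1+2\tau^{1-p}.
\]
Raise this to the power $r\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}.]
Let $M$ be the $m\times m$ matrix with zeros on the diagonal and ones elsewhere. We first treat $M^{\otimes k}$. Choose
\[
p=1-\frac{8\ln\ln m}{\ln(m/4)},
\]
and let $r,\rho,\tau$ be as in Lemma~\ref{lem:split}. For large $m$ we have $2/3\le p<1$, and $\tau^{1-p}=1/\ln m$. The test consists of the $m\times m$ identity matrix $G_1$ and the row vector
\[
G_2=(2/m)^{\rho/r}\,(1,\ldots,1).
\]

The singular values of $M$ are $m-1$ (once) and $1$ ($m-1$ times), so $\Sch{G_1MG_1^T}\ge m-1$. Furthermore
\[
\Sch{G_2MG_2^T}=(2/m)^\rho\,(m(m-1))^p\ge(2/m)^\rho(m-1)^r\ge2^\rho\,m\,(1-1/m)^2 .
\]
Thus the value satisfies $V\ge(1+2^\rho)\,m\,(1-1/m)^2$.

For the cost, suppose that $M$ has no zero in $S\times T$. Then $S$ and $T$ are disjoint, and their sizes $s,t\ge1$ satisfy $2\sqrt{st}\le m$. Take $c_1=1$ and $c_2=(t/s)^{\rho/2}$. For $a\ge0$ the left hand side of (\ref{eq:left}) is $\norm a_2^r+\eta\norm a_1^r$ with
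\[
\eta=\big(2\sqrt{t/s}\,/m\big)^\rho .
\]
Here $\eta s^\rho=(2\sqrt{st}/m)^\rho\le1$, and $t/s\le m$ gives $\eta\le(4/m)^{\rho/2}$. So Lemma~\ref{lem:split} applies. Exchanging $s$ and $t$ shows that it also applies to (\ref{eq:right}). The cost is therefore at most $\lambda=(1+2/\ln m)^2$.

Since $2^\rho=2-O(1-p)$, we can choose $C_0$ and $m_0$ such that $V/\lambda\ge(3-\epsilon)m>0$ for all $m\ge m_0$. By Theorem~\ref{th:schatten} and (\ref{eq:support}), every nonnegative factorization of $M^{\otimes k}$ has size at least $2(3-\epsilon)^km^k$.

Now take a nonnegative factorization of $D_{n,k}$ of size $W$. Choose a uniformly random injection $\pi$ from $\{1,\ldots,k\}\times\{1,\ldots,m\}$ to $\{1,\ldots,n\}$, and map $x\in\{1,\ldots,m\}^k$ to the set $\{\pi(1,x_1),\ldots,\pi(k,x_k)\}$. The sets for $x$ and $y$ are disjoint iff $x_i\ne y_i$ for all $i$. So these $m^k$ sets span a copy of $M^{\otimes k}$ in $D_{n,k}$. By symmetry each $k$-set is among them with probability $m^k/\binom nk$.

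Restrict the factorization to this copy and delete the terms that vanish. The expected size of the result is at most $Wm^k/\binom nk$, and its size is always at least $2(3-\epsilon)^km^k$. This proves the size bound. The degree bound follows because the size is the sum of the degrees of all $\binom nk$ rows and all $\binom nk$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparseupper}.]
By inclusion-exclusion,
\[
D_{n,k}(x,y)=\sum_{Q:|Q|\le k}(-1)^{|Q|}\,[Q\subseteq x]\,[Q\subseteq y].
\]
Each row and each column occurs in $2^k$ terms.

For the cover, pick $t=\lceil3\cdot4^kk\ln n\rceil$ subsets $Q$ of the universe independently and uniformly. For each of them take the rectangle of all $(x,y)$ with $x\subseteq Q$ and $y\cap Q=\emptyset$. A fixed disjoint pair is missed with probability at most $e^{-t/4^k}\le n^{-3k}$. The degree of a fixed row or column is binomial with mean $t/2^k\ge6k\ln n$. By the Chernoff bound it exceeds twice its mean with probability at most $n^{-2k}$. There are at most $n^{2k}$ pairs and at most $2n^k$ rows and columns, so with probability at least $1-3n^{-k}>0$ we get a cover of degree at most $2t/2^k$.
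\end{proof}

These theorems can also be read as statements about graphs. A biclique with sides $A$ and $B$ corresponds to the two rectangles $A\times B$ and $B\times A$. So in every partition of the edges of the Kneser graph into bicliques some vertex lies in at least $(3-\epsilon)^k$ of them, while there is a cover in which each vertex lies in $O(2^kk\log n)$.

\section{The Schatten Bound and Limited Cancellation}

With $p=1$ and the identity matrix as the test, $D_1$ has value $\sqrt5$ and cost~1, and Theorem~\ref{th:schatten} reduces to the trace norm bound. That bound holds for all factorizations with bounded coefficients. Our improvement needs more than boundedness, but it does not need nonnegativity. Terms may cancel on the ones of the matrix, as long as they avoid its zeros.

\begin{theorem}\label{th:signed}
Let $C\ge1$. Consider legal real factorizations in which all entries of all terms $a_ub_u^T$ have absolute value at most $C$. For these, the lower bounds of Lemma~\ref{lem:main} and Theorems~\ref{th:size}, \ref{th:degree} and \ref{th:sparse} hold after division by $C$.
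\end{theorem}

\begin{proof}
Theorem~\ref{th:schatten} was proved for all legal factorizations. Nonnegativity was used only to obtain legality and (\ref{eq:height}). Now the right hand side of (\ref{eq:height}) is $C$, so (\ref{eq:support}) and its weighted version lose a factor $C^p\le C$. Legality and the bound $C$ are both preserved when we pass to a submatrix.
\end{proof}

Legality cannot be dropped from the statement about sparse sets, since the inclusion-exclusion formula of Theorem~\ref{th:sparseupper} has $C=1$ and degree $2^k$. The saving achieved by that formula therefore depends on cancellation at intersecting pairs.

The exact cost of partitioning $D_n$ remains open. Combining our results with \cite{ye}, the base of the optimal size lies between $2.24$ and $2.296$, and the base of the optimal degree lies between $1.158$ and $1.2$. For sparse sets we do not know whether the base in Theorem~\ref{th:sparse} can be made to grow without bound as $n/k$ increases.

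\end{document}
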